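\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Sym}{Sym}
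\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\title{On the class numbers of the fields of the $p^n$-torsion points\\
of elliptic curves of large Selmer rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For an elliptic curve $E$ over $\Q$ of rank $r$ and a prime $p$, Sairaiji and Yamauchi
bounded the exponent of $p$ in the class number of $\Q(E[p^n])$ from below by $2n(r-1)$
minus local terms. We prove a bound which is superlinear in the rank and needs no
assumption on $E$ or $p$. Let $s\ge r$ be the $p$-Selmer rank. For curves without complex
multiplication, and for $n$ beyond a local threshold, we gain a term of order $p^{3n}s$ when
$p^n\le s$ and of order $s^5$ when $n$ is large, and we show that the $p$-rank of the class
group is at least of order $s\min\{s,p^n\}^3$. For $p=2$ the last bound is best possible:
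up to a constant factor over $\Q$ when $2^n\le s$, and up to a factor $(\log s)^3$ in the
whole range over a suitable fixed number field.
\end{abstract}

\section{Introduction}
Fix a prime $p$ and an elliptic curve $E$ over $\Q$ of Mordell--Weil rank $r$, and write
$h_{K_n}$ for the class number of $K_n:=\Q(E[p^n])$. Sairaiji and Yamauchi \cite{SY1,SY2}
showed that the rational points of $E$ make $h_{K_n}$ divisible by a high power of $p$.
For odd $p$, Theorem 1.1 of \cite{SY2} gives
\begin{equation}\label{SY}
\ord_p(h_{K_n})\ge 2n(r-1)-2\sum_{\ell\ne p}\nu_\ell ,
\end{equation}
where the $\nu_\ell$ are local terms, and it gives a similar bound for $p=2$. It assumes,
among other things, that the $p$-adic representation is surjective and that $E$ has
multiplicative reduction at $p$.

Hiranouchi \cite{H} and Ohshita \cite{O} weakened these assumptions, and Garnek \cite{G}
and Ohshita treated abelian varieties. Prasad and Shekhar \cite{PS} brought in the $p$-Selmer
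group for $n=1$, and Dainobu \cite{D} studied the points whose Kummer classes are everywhere
unramified. Hiranouchi and Ohshita \cite{HO} described the quotient of the class group cut out
by $E[p^n]$ and its cyclotomic twists in terms of fine Selmer groups. As functions of the
rank, the bounds in these papers are all linear. The purpose of this article is to show that a
large rank forces a far larger class group, and to determine how much larger.

We need some notation. Put $G_n:=\Gal(K_n/\Q)$. As in \cite{SY2}, choose a complement
$A\simeq\Z^r$ to the torsion subgroup of $E(\Q)$, put $L_n:=K_n([p^n]^{-1}A)$, and let
$K_n^{\rm ur}$ be the Hilbert class field of $K_n$. We define $\kappa_n$, $e_n$ and $\rho_n$ by
$$
p^{\kappa_n}=[L_n\cap K_n^{\rm ur}:K_n],\qquad
p^{e_n}=|\Cl(K_n)/p^n|,\qquad p^{\rho_n}=|\Cl(K_n)/p| .
$$
Thus $\ord_p(h_{K_n})\ge e_n\ge\kappa_n$. The bound (\ref{SY}) is proved in \cite{SY2} for
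$\kappa_n$. Since $\kappa_n\le 2nr$, any substantial gain has to come from outside $L_n$.

Let $j_E$ be the $j$-invariant of $E$ and $c_\ell$ its Tamagawa number at $\ell$. We put
$$
\nu_\ell:=\begin{cases}
\min\{n,\ \ord_p(c_\ell)\}&\text{if $\ell\ne p$ and $\ord_\ell(j_E)<0$},\\
\min\{n,\ \ord_p(c_p),\ \ord_p|E(\Q_p)[p^n]|\}&\text{if $\ell=p$},\\
0&\text{otherwise},
\end{cases}
$$
and we let $\nu$ be the sum of the $r-1$ largest of these numbers ($\nu:=0$ if $r\le1$).
Let $n_0$ be the maximum of $\ord_p(2\ord_\ell(j_E))$ over the primes $\ell\ne p$ with
$\ord_\ell(j_E)<0$ ($n_0:=0$ if there is none). Put $d:=2$ if $E$ has complex multiplication
(CM) over $\overline\Q$, and $d:=4$ otherwise. Finally put
$$
s:=\dim_{\F_p}\Sel_p(E/\Q)\ \ge r,\qquad
\Theta_n:=\sum_{0\le i<\min\{s,\,n-n_0\}}\min\{s,p^{n-i}\}^{d-1}.
$$

Our main theorem is as follows.

\begin{Thm}\label{main}
For every prime $p$ there are constants $c,C>0$, depending only on $p$, such that the
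following inequalities hold for every elliptic curve $E$ over $\Q$.
\begin{enumerate}
\item For every $n\ge1$,
$$\ord_p(h_{K_n})\ \ge\ e_n\ \ge\ 2n(r-1)-2\nu+s\,(c\,\Theta_n-C).$$
\item For every $n>n_0$,
$$\rho_n\ \ge\ s\,\bigl(c\min\{s,p^n\}^{d-1}-C\bigr).$$
\end{enumerate}
\end{Thm}

\begin{Cor}\label{cor}
If $E$ has no CM and $n\ge n_0+2s$, then
$$
\ord_p(h_{K_n})\ge e_n\ge 2n(r-1)-2\nu+cs^5-Cs,\qquad \rho_n\ge cs^4-Cs .
$$
\end{Cor}

For fixed $n>n_0$ and a curve without CM of large rank, the theorem raises the coefficient of
$r$ from $2n$ to a constant times $p^{3n}$. The constants are not explicit, and the new term
is positive only when $s$ and $n$ exceed a bound depending on $p$. For odd $p$ the next theorem
is completely explicit. We write $x_+:=\max\{x,0\}$.

\begin{Thm}\label{explicit}
Let $p$ be odd and let $E[p]$ be irreducible.
\begin{enumerate}
\item For every $n\ge1$ we have $\kappa_n\ge 2n(r-1)-2\nu$.
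\item Suppose that $G_n\simeq\GL_2(\Z/p^n\Z)$ for all $n$. Put
$s_0:=s-\#\{\ell: p\mid c_\ell\}$ and
$$
R:=2(s_0-1)_++(p-1)\Bigl(s_0-\frac{p+1}2\Bigr)_++(p-3)\Bigl(s_0-\frac{p-1}2\Bigr)_+ .
$$
Let $1\le j\le n$ and $1\le k\le p^{n-j}$, and write $(1-X^j)/(1-X)^5=\sum_i b_iX^i$. Then
$$
\ord_p|\Cl(K_n)/p^j|\ \ge\ b_{k-1}R-\frac{p^3-p}{2}\,(b_0+\dots+b_{k-2}).
$$
In particular $\rho_1\ge R$.
\end{enumerate}
\end{Thm}

Under the assumptions of \cite{SY2} we have $\nu_p=0$, and the other $\nu_\ell$ are those of
(\ref{SY}). So part (1) contains (\ref{SY}); it is a modest refinement of the results of
\cite{SY2,H,O}. Part (2) gives something new already in rank 3. For a curve with 11 independent
points it shows that $3^{2310}$ divides the class number of $\Q(E[27])$, where the formula
$2n(r-1)$ gives $3^{60}$ (see \S\ref{examples}).

It is natural to ask whether Theorem \ref{main} gives the true order of magnitude. Its proof
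shows that part (2) and the inequality $e_n\ge s(c\Theta_n-C)$ hold for curves without CM over
any fixed number field $F$, with $K_n=F(E[p^n])$ and with constants depending on $p$ and $F$.
In this generality the answer is yes, up to logarithms.

\begin{Thm}\label{sharp}
Let $p=2$.
\begin{enumerate}
\item There are elliptic curves over $\Q$ without CM, with $n_0=0$ and $s$ arbitrarily large,
such that $\rho_n\le 8^ns$ for all $n\ge2$.
\item There are a number field $F$, a constant $C'$, and elliptic curves over $F$ without CM,
with $n_0=0$ and $s$ arbitrarily large, such that
\begin{align*}
\rho_n&\le C's\min\{s\log s,\,2^n\}^3 &&\text{for all $n\ge C'$},\\
e_n&\le C's\,\Theta_n(\log s)^4&&\text{for $C'\le n\le 2s$}.
\end{align*}
\end{enumerate}
\end{Thm}

Hence the factor $p^{3n}$ in Theorem \ref{main} (2) cannot be improved in general, and over
$F$ neither can the exponents 4 for $\rho_n$ and 5 for $e_n$ in Corollary \ref{cor}. We do not
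prove optimality for odd $p$, nor over $\Q$ in the range $2^n>s$, and our upper bounds concern
$\rho_n$ and $e_n$ rather than $\ord_p(h_{K_n})$. Note also that for a fixed curve the gain in
Theorem \ref{main} is eventually constant in $n$, so the coefficient of $n$ remains $2(r-1)$.

We explain the idea of the proof. A quotient of a Galois module is a submodule on the dual
side. Poitou--Tate duality therefore shows that a module has at least as many unramified
cohomology classes as any of its quotients, up to a loss proportional to its length. We apply
this to the module of polynomial functions of degree less than $k$ on a congruence subgroup of
the $p$-adic Galois group. If $d=4$, this module has a trivial quotient of dimension about
$k^3$, which supplies about $sk^3$ classes, while the loss is about $k^4$. So $k$ can be taken
proportional to $s$. The duality step is a form of the classical reflection theorem. Counting
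along the augmentation filtration goes back to Golod and Shafarevich \cite{GS}, and it is close
to arguments on the homology growth of finitely presented groups in \cite{SW,La,CE}.

The article is arranged as follows. In \S\ref{extension} we describe the Galois group of the
division tower and construct the modules just mentioned. In \S\ref{inertia} we control
ramification and estimate the contribution of $L_n$. In \S\ref{duality} we carry out the
duality argument. Theorems \ref{main} and \ref{explicit} are proved in \S\ref{proofs}, and
Theorem \ref{sharp} in \S\ref{upper}. Numerical examples are given in \S\ref{examples}.

\section{The extension $K_\infty$ over $K_m$}\label{extension}
In \S\S\ref{extension}--\ref{proofs} the base field $K_0$ is either $\Q$, with $E$ arbitrary,
or any number field, with $E$ without CM. We put $K_n:=K_0(E[p^n])$ and $G_n:=\Gal(K_n/K_0)$ for
$n\le\infty$, and we define $s$, $n_0$ and $\Theta_n$ over $K_0$ as above. A \emph{constant}
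is a positive number depending only on $p$ and $K_0$. We write $\lambda(M):=\ord_p|M|$ for a
finite abelian group $M$. A group acts on functions on itself by right translation.

Let $T$ be the $p$-adic Tate module of $E$. Put $\cR:=\End(T)$ if $E$ has no CM, and
$\cR:=\cO\otimes\Z_p$ if $E$ has CM by the order $\cO$. The rank of $\cR$ over $\Z_p$ is $d$.

\begin{Lem}\label{level}
There is a constant integer $m\ge2$ such that $\Gal(K_\infty/K_n)=1+p^n\cR$ for all $n\ge m$
and the $\Z_p$-span of $G_\infty$ contains $p^m\End(T)$.
\end{Lem}
\begin{proof}
By Arai \cite[Theorem 1.2]{A}, there is a constant $m$ such that $G_\infty\supset1+p^m\End(T)$
for all curves over $K_0$ without CM. This settles that case.

Let $E/\Q$ have CM. Then $\cO$ has class number one, so there are finitely many possibilities
for $\cO$. We use the following facts (\cite[\S4.5]{Ser}, \cite[\S7]{ST}). The module $T$ is
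free of rank one over $\cR$. Each element of $G_\infty$ is $\cR$-linear or conjugate-linear,
and some $g\in G_\infty$ is conjugate-linear. Each element of $\cR^\times$ lies in $G_\infty$
after multiplication by a root of unity of $\cO\otimes\Q$.

Thus $G_\infty\supset(\cR^\times)^{12}\supset1+p^4\cR$. A conjugate-linear map has trace zero,
so it is not congruent to 1 modulo $p^2$. This gives the first assertion for $m\ge4$. The span
of $G_\infty$ contains $p^4(\cR+\cR g)$, and the index of $\cR+\cR g$ in $\End(T)$ is finite
and depends only on $\cO$ and $p$. This gives the second assertion.
\end{proof}

The group $U=1+p^m\cR$ is a uniform pro-$p$ group of dimension $d$, and $1+p^{m+a}\cR$ is the
set $U^{p^a}$ of its $p^a$-th powers. For odd $p$ this is also true with $m=1$. For a given
$j\ge1$ we define $b_i$ by
$$
\sum_{i\ge0}b_iX^i=\frac{1-X^j}{(1-X)^{d+1}} .
$$
So $b_i$ counts the monomials of degree $i$ in $X_0,\dots,X_d$ whose degree in $X_0$ is less
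than $j$. In particular $b_i$ is non-decreasing in $i$.

\begin{Lem}\label{test}
Let $U$ be a uniform pro-$p$ group of dimension $d$. Let $j,k\ge1$ and $a$ be integers with
$k\le p^{a-j+1}$. Then there are a $U$-submodule $N$ of $\Map(U/U^{p^a},\Z/p^j\Z)$ and an exact
sequence
\begin{equation}\label{testseq}
0\to N'\to N\to\F_p^{\,b_{k-1}}\to0,\qquad \lambda(N')=b_0+\dots+b_{k-2},
\end{equation}
in which $U$ acts trivially on the last term.
\end{Lem}
\begin{proof}
Let $\fm$ be the maximal ideal of $\Lambda:=\Z_p[[U]]$, and let $u_1,\dots,u_d$ generate $U$.
Every element of $\Lambda$ is uniquely a series
$\sum_\alpha x_\alpha(u_1-1)^{\alpha_1}\cdots(u_d-1)^{\alpha_d}$ with $x_\alpha\in\Z_p$, and it
lies in $\fm^k$ if and only if $\ord_p(x_\alpha)+\alpha_1+\dots+\alpha_d\ge k$ for all
$\alpha$ (\cite[Theorems 7.20 and 7.21]{DDMS}). Hence $\Lambda_k:=\Lambda/(p^j\Lambda+\fm^k)$
has length $b_0+\dots+b_{k-1}$.

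For $u\in U$ we have $u^{p^a}-1=\sum_{i\ge1}\binom{p^a}{i}(u-1)^i$. The terms with
$i<p^{a-j+1}$ are divisible by $p^j$, and the others lie in $\fm^k$. So $\Lambda_k$ is a
quotient of $(\Z/p^j\Z)[U/U^{p^a}]$. Let $N$ and $N'$ be the Pontryagin duals of $\Lambda_k$
and $\Lambda_{k-1}$. Then $N/N'$ is killed by $\fm$ and has length $b_{k-1}$.
\end{proof}

\section{The inertia subgroups}\label{inertia}
A cohomology class is called unramified at a prime if its restriction to the inertia subgroup
is zero. We use this definition at the primes above $p$ as well.

\subsection{The local case}
\begin{Lem}\label{tame}
Let $v\nmid p$ be a finite prime of $K_0$.
\begin{enumerate}
\item If $\ord_v(j_E)\ge0$ and $p^n\ge3$, then $E$ has good reduction at the primes of $K_n$
above $v$.
\item If $\ord_v(j_E)<0$ and $i\ge\max\{2,n_0\}$, then every homomorphism from
$\Gal(\overline\Q/K_i)$ to a finite abelian group killed by $p^j$ becomes unramified above $v$
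over $K_{i+j}$.
\end{enumerate}
\end{Lem}
\begin{proof}
Part (1) is \cite[\S2, Corollary 3]{ST}. For (2), Tate's uniformization shows that the inertia
group acts on $T$ by
$$
\tau\mapsto\chi(\tau)\begin{pmatrix}1&\ord_v(j_E)\,\theta(\tau)\\0&1\end{pmatrix},
$$
where $\chi^2=1$ and $\theta$ is a surjection onto $\Z_p$. Since $\theta(\ker\chi)\supset2\Z_p$,
the inertia group of $K_\infty/K_i$ is
$\left(\begin{smallmatrix}1&p^i\Z_p\\0&1\end{smallmatrix}\right)$ for $i\ge\max\{2,n_0\}$.
Thus $K_{i+j}/K_i$ has ramification index $p^j$ above $v$. The assertion follows because the
maximal pro-$p$ quotient of the absolute inertia group is $\Z_p$.
\end{proof}

In the rest of this section $K_0=\Q$. For a prime $\ell$ let
$\mathcal K_\ell\subset H^1(\Q_\ell,E[p^n])$ be the image of the Kummer map, let
$\mathcal U_\ell$ be the group of unramified classes, and put
$J_\ell:=\mathcal K_\ell/(\mathcal K_\ell\cap\mathcal U_\ell)$.

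\begin{Lem}\label{kummer}
Let $p^n\ge3$. Then $\lambda(J_p)\le n+\nu_p$, and $\lambda(J_\ell)\le\min\{n,\ord_p(c_\ell)\}$
for $\ell\ne p$.
\end{Lem}
\begin{proof}
We have $\lambda(\mathcal U_\ell)=\lambda(E(\Q_\ell)[p^n])$. Since $E(\Q_\ell)$ has a subgroup
of finite index isomorphic to $\Z_\ell$, the difference
$\lambda(\mathcal K_\ell)-\lambda(\mathcal U_\ell)$ is $n$ if $\ell=p$ and 0 otherwise. So it is
enough to bound the length of $\mathcal U_\ell/(\mathcal K_\ell\cap\mathcal U_\ell)$ by
$\min\{n,\ord_p(c_\ell)\}$. This quotient embeds into the $p^n$-torsion of
$$H^1(\Q_\ell^{\rm ur}/\Q_\ell,E(\Q_\ell^{\rm ur}))\simeq H^1(\F_\ell,\Phi),$$
where $\Phi$ is the component group of the N\'eron model (\cite[I, Proposition 3.8]{M}). The
last group has order $c_\ell$, and it is cyclic or of order 4.
\end{proof}

\subsection{The global case}
The following argument is a variant of those in \cite{SY2,O,D}.

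\begin{Prop}\label{MW}
Let $p^n\ge3$ and $Y:=\Gal(L_n\cap K_n^{\rm ur}/K_n)$. Suppose that $p^\mu$ kills
$H^1(G_n,E[p^n])$ and that the $\Z_p$-span of $G_\infty$ contains $p^\mu\End(T)$. Then for all
$j\ge0$,
$$\lambda(p^jY)\ge 2n(r-1)-2\nu-2(j+2\mu)r .$$
One can always take $\mu=m$.
\end{Prop}
\begin{proof}
We may assume $r\ge1$. Let $B$ be the kernel of $A/p^nA\to\bigoplus J_\ell$, where $\ell$ runs
over $p$ and the primes with $\ord_\ell(j_E)<0$. Decompose each $J_\ell$ into cyclic groups;
these have length at most $n$. The image of $A/p^nA$ is generated by $r$ elements, so its length
is at most the total length of some set of at most $r$ cyclic summands. If two or more of these
come from $J_p$, they contribute at most $n+\nu_p$, and the others come from at most $r-2$
primes. Otherwise we bound one summand by $n$, namely the one from $J_p$ if there is one, and
the others come from at most $r-1$ primes $\ell\ne p$. In both cases Lemma \ref{kummer} gives
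$$\lambda(B)\ge n(r-1)-\nu .$$

For $P\in B$ let $\phi_P:\Gal(L_n/K_n)\to E[p^n]$ be the Kummer homomorphism. It is
$G_n$-equivariant. It is unramified everywhere, by the definition of $B$ and
Lemma \ref{tame} (1), and because $K_n$ is totally imaginary. So it factors through $Y$. Let
$x_1,x_2$ be coordinates on $E[p^n]$, and consider
$$
\Psi:B^2\to\Hom(Y,\Z/p^n\Z),\qquad (P_1,P_2)\mapsto x_1\circ\phi_{P_1}+x_2\circ\phi_{P_2}.
$$
Suppose that $\Psi(P_1,P_2)=0$. Then $x_1(g\phi_{P_1}(y))+x_2(g\phi_{P_2}(y))=0$ for all
$y\in Y$ and $g\in G_\infty$, and hence for all $g\in p^\mu\End(T)$. Taking $p^\mu$ times the
matrix units gives $p^\mu\phi_{P_i}=0$. So the Kummer class of $p^\mu P_i$ lies in
$H^1(G_n,E[p^n])$, and $p^{2\mu}P_i=0$ in $B$. Thus $p^{2\mu}$ kills $\ker\Psi$, and
$$
\lambda(p^jY)\ge\lambda(\Psi(p^jB^2))\ge2\lambda(p^{j+2\mu}B)\ge2\lambda(B)-2(j+2\mu)r .
$$
For the last assertion, recall Sah's lemma: if $z$ is central in a group $G$, then $z-1$ kills
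$H^1(G,M)$. We apply it to the scalar $1+p^m$.
\end{proof}

\section{Unramified extensions of $K_n$ outside $L_n$}\label{duality}
\subsection{A consequence of global duality}
Let $F$ be a number field, totally imaginary if $p=2$, and let $\Sigma$ be a finite set of
finite primes of $F$ not above $p$. For a finite Galois module $N$ of $p$-power order, let
$H_\Sigma(N)\subset H^1(F,N)$ be the group of classes unramified at all finite primes outside
$\Sigma$. We put $N^*:=\Hom(N,\mu_{p^\infty})$, $h^0(N):=\lambda(H^0(F,N))$ and
$h^0_v(N):=\lambda(H^0(F_v,N))$.

\begin{Lem}\label{quotient}
If $0\to N'\to N\to N''\to0$ is exact, then
$$
\lambda(H_\Sigma(N))\ge\lambda(H_\Sigma(N''))-\sum_{v\mid\infty}h^0_v(N')-h^0(N'')-h^0((N')^*).
$$
\end{Lem}
\begin{proof}
Let $H^\perp(N^*)\subset H^1(F,N^*)$ be defined by the annihilators, under local Tate duality,
of the local conditions defining $H_\Sigma(N)$. The group of unramified classes at a finite
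prime $v$ has length $h_v^0(N)$. For $v\in\Sigma$ the group $H^1(F_v,N)$ has length
$h^0_v(N)+h^0_v(N^*)$. Hence the Greenberg--Wiles formula \cite[Theorem 8.7.9]{NSW} reads
\begin{equation}\label{GW}
\lambda(H_\Sigma(N))=\lambda(H^\perp(N^*))-h^0(N^*)+h^0(N)
+\sum_{v\in\Sigma}h^0_v(N^*)-\sum_{v\mid\infty}h^0_v(N).
\end{equation}
The map $N\to N''$ respects the local conditions. So its dual sends $H^\perp((N'')^*)$ into
$H^\perp(N^*)$. By the long exact sequence, the kernel has length at most
$h^0((N')^*)-h^0(N^*)+h^0((N'')^*)$. Therefore
$$
\lambda(H^\perp(N^*))-h^0(N^*)\ge\lambda(H^\perp((N'')^*))-h^0((N'')^*)-h^0((N')^*).
$$
Also $h^0_v(N^*)\ge h^0_v((N'')^*)$ and $h^0_v(N)\le h^0_v(N')+h^0_v(N'')$. Now compare
(\ref{GW}) for $N$ and for $N''$.
\end{proof}

The point of the lemma is that the finite primes cause no loss, however many of them ramify
in $N$.

\begin{Lem}\label{class}
Let $K/F$ be a finite Galois extension with $K$ totally imaginary, and let $N$ be a submodule of
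$\Map(\Gal(K/F),\Z/p^j\Z)$. Let $H\subset H^1(F,N)$ be a group of classes whose restrictions to
$K$ are unramified at all finite primes. Then
$$\lambda(\Cl(K)/p^j)\ge\lambda(H)-\lambda(H^1(K/F,N)).$$
\end{Lem}
\begin{proof}
A class in $H$ restricts to a $\Gal(K/F)$-equivariant homomorphism $\eta:\Cl(K)\to N$. The
kernel of this restriction lies in $H^1(K/F,N)$. Since $\eta(x)(g)=\eta(gx)(1)$, the
homomorphism $\eta$ is determined by the character $x\mapsto\eta(x)(1)$ of $\Cl(K)/p^j$.
\end{proof}

\subsection{Application to $K_n$}
\begin{Prop}\label{key}
There is a constant $C_1$ such that
$$\lambda(\Cl(K_n)/p^j)\ge b_{k-1}\Bigl(\frac s2-C_1k\Bigr)$$
whenever $1\le j\le n-n_0$ and $1\le k\le p^{n-m-2j+1}$.
\end{Prop}
\begin{proof}
Take $F=K_m$. It is totally imaginary, and its degree is bounded by a constant. Let $\Sigma$
be the set of primes $v\nmid p$ of $F$ with $\ord_v(j_E)<0$.

The classes in $\Sel_p(E/K_0)$ which vanish at all primes above $p$ form a subspace of
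codimension at most $3[K_0:\Q]$. By Lemma \ref{tame} (1), their restrictions to $F$ lie in
$H_\Sigma(E[p])\simeq H_\Sigma(\F_p)^2$. The kernel of restriction lies in $H^1(G_m,E[p])$,
whose dimension is at most $2p^{4m}$. Hence
\begin{equation}\label{start}
\lambda(H_\Sigma(\F_p))\ge s/2-C_2
\end{equation}
for a constant $C_2$.

Apply Lemma \ref{test} to $U=\Gal(K_\infty/F)$ with $a=n-j-m$. Our assumption gives
$k\le p^{a-j+1}$, and in particular $a\ge0$. We obtain a module $N$ of functions on
$\Gal(K_{n-j}/F)$ with $\lambda(N)\le kb_{k-1}$. Lemma \ref{quotient}, applied to
(\ref{testseq}), gives
$$
\lambda(H_\Sigma(N))\ge b_{k-1}(s/2-C_2)-([F:\Q]+1)\lambda(N).
$$
Over $K_{n-j}$, a class in $H_\Sigma(N)$ is a homomorphism into a group killed by $p^j$. Since
$n-j\ge\max\{m,n_0\}$, it becomes unramified above $\Sigma$ over $K_n$ by
Lemma \ref{tame} (2). So Lemma \ref{class} applies with $K=K_n$ and $H=H_\Sigma(N)$. Finally
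$\lambda(H^1(K_n/F,N))\le4\lambda(N)$, since $U$ is generated by four elements. We can take
$C_1=C_2+[F:\Q]+5$, or any constant above it.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{explicit}}\label{proofs}
\subsection{Proof of Theorem \ref{main}}
There is nothing to prove if $s=0$. Suppose that $s\ge1$ and $n>n_0$, and put
$$
x:=\min\{s,p^n\},\qquad y:=\min\{s,\ n-n_0,\ 1+n-\log_px\}.
$$
Then $1\le y\le x$. Every term of $\Theta_n$ is at most $x^{d-1}$. At most $1+n-\log_px$
indices $i$ satisfy $p^{n-i}\ge x$, and the other terms add up to less than $2x^{d-1}$. Hence
\begin{equation}\label{theta}
\Theta_n\le3yx^{d-1}.
\end{equation}

Put $\varepsilon:=\min\{1/(4C_1),\,p^{-m-1}\}$ and $c_1:=(\varepsilon/4)^3/24$, and assume for
the moment that $x\ge x_0:=4/c_1$. Let $k:=\lfloor\varepsilon x\rfloor$, so that
$k\ge\varepsilon x/2$, and let $j$ be any integer with $1\le j\le\lceil\varepsilon y/4\rceil$.

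We check the conditions of Proposition \ref{key}. Clearly $j\le n-n_0$. Next,
$2(j-1)\le n-\log_px$: this is trivial for $j=1$, and for $j\ge2$ we have $y>4$ and
$2(j-1)<y/2\le y-1$. It follows that $p^{n-m-2j+1}\ge p^{-m-1}x\ge k$.

Since $j-1<\varepsilon x/4\le k/2$, we have
$$
b_{k-1}=\sum_{i=0}^{j-1}\binom{k-i+d-2}{d-1}\ge\frac j6\Bigl(\frac k2\Bigr)^{d-1}
\ge4c_1jx^{d-1}.
$$
As $C_1k\le s/4$, Proposition \ref{key} yields
\begin{equation}\label{gain}
\lambda(\Cl(K_n)/p^j)\ge c_1sjx^{d-1}.
\end{equation}
With $j=1$ this proves part (2) for $x\ge x_0$. For $x<x_0$, part (2) is trivial once
$C\ge cx_0^3$.

Now take $j=\lceil\varepsilon y/4\rceil$ and $K_0=\Q$. The group $Y$ of Proposition \ref{MW} is
a quotient of $\Cl(K_n)/p^n$. Using $r\le s$, then $c_1x\ge4$ and (\ref{theta}), we obtain
\begin{align*}
e_n&\ge\lambda(\Cl(K_n)/p^j)+\lambda(p^jY)\\
&\ge c_1sjx^{d-1}+2n(r-1)-2\nu-2(j+2m)s\\
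&\ge2n(r-1)-2\nu+s\Bigl(\frac{c_1\varepsilon}{24}\,\Theta_n-4m\Bigr).
\end{align*}
In the remaining cases $x<x_0$ or $n\le n_0$ we have $\Theta_n\le3x_0^4$. After enlarging $C$,
part (1) then follows from Proposition \ref{MW} with $j=0$ if $p^n\ge3$, and from
$2(r-1)\le2s$ if $p^n=2$. This proves Theorem \ref{main}. Over a general $K_0$, the inequality
$e_n\ge s(c\Theta_n-C)$ follows in the same way from (\ref{theta}) and (\ref{gain}) alone.

If $d=4$ and $n\ge n_0+2s$, then $\Theta_n=s^4$. This gives Corollary \ref{cor}. \qed

\begin{Rem}
Let $w$ be the number of primes $\ell\ne p$ with $\ord_\ell(j_E)<0$. Formula (\ref{GW}) for
$F=K_m$ gives $\lambda(H_\Sigma(\F_p))\ge w-[F:\Q]/2$. So (\ref{start}), and with it
Theorem \ref{main}, remains true with $\max\{s,w\}$ in place of $s$. It is not known whether $r$
is unbounded over $\Q$, but this parameter is unbounded for every $p$.
\end{Rem}

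\subsection{Proof of Theorem \ref{explicit} (1)}
We show that $\mu=0$ is allowed in Proposition \ref{MW}. Complex conjugation has the distinct
eigenvalues $\pm1$ on $E[p]$, so $E[p]$ is absolutely irreducible. By Burnside's theorem and
Nakayama's lemma, $G_\infty$ spans $\End(T)$.

Next, $G_1$ contains a scalar other than 1 (cf.\ \cite{LW}). Indeed, if $p$ divides $|G_1|$,
then $G_1\supset\SL_2(\F_p)$ by \cite[Proposition 15]{Ser}. Suppose that $p\nmid|G_1|$ and that
there is no such scalar. Then $G_1$ is a non-abelian subgroup of ${\rm PGL}_2(\F_p)$, and it
contains no Klein four-group, since every such subgroup of $\GL_2(\F_p)$ contains $-1$. By
\cite[Proposition 16]{Ser} it is dihedral of order $2k$ with $k\ge3$ odd. As the determinant is
surjective, $p=3$. Then $k=3$, which contradicts $p\nmid|G_1|$.

A suitable $p$-power of a lift of this scalar to $G_n$ is a scalar which is not 1 modulo $p$.
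So $H^1(G_n,E[p^n])=0$ by Sah's lemma. \qed

\subsection{Proof of Theorem \ref{explicit} (2)}
We use \S\ref{duality} with $F=\Q$ and $\Sigma=\emptyset$. For a $\Z_p[G_\infty]$-module $M$,
let $M^\omega$ be the direct summand on which each scalar $\zeta\in\mu_{p-1}\subset G_\infty$
acts as multiplication by $\zeta$. If $M=M^\omega$, then the scalar $-1$ acts as $-1$ on $M$ and
on $M^*$. For such modules the last two terms in Lemma \ref{quotient} and the last term in
Lemma \ref{class} vanish, and an inclusion of modules induces an inclusion of the groups
$H_\emptyset$.

Put $\cM:=\Map(G_1,\F_p)^\omega$. We first show that
\begin{equation}\label{levelone}
\lambda(H_\emptyset(\cM))\ge R .
\end{equation}
Put $V:=E[p]$. Lemma \ref{kummer} gives $\lambda(H_\emptyset(V))\ge s_0-1$. Consider the simple
$G_1$-modules
$$
W_1:=\Sym^{p-2}V\otimes\det,\qquad W_2:=\Sym^{p-4}V\otimes{\det}^2,
$$
omitting $W_2$ if $p=3$. The modules $V,W_1,W_2$ are pairwise non-isomorphic. By the
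Clebsch--Gordan formula, $W:=\Sym^{p-3}V\otimes\det$ is a direct summand of each $\Hom(V,W_i)$.

Let $P\subset G_1$ be the upper unipotent subgroup and $\Delta$ the diagonal subgroup. Since $P$
is a Sylow subgroup of order $p$, we have $H^1(G_1,W)=H^1(P,W)^\Delta$. The norm element of $P$
kills $W$, so $H^1(P,W)=\Hom(P,W_P)$. The matrix ${\rm diag}(\alpha,\beta)$ acts by
$\alpha\beta^{-1}$ on both $P$ and $W_P$. Hence $H^1(G_1,W)\ne0$, and there are non-split
extensions of $\F_p[G_1]$-modules
$$0\to W_i\to N_i\to V\to0 .$$
Complex conjugation fixes half of $W_i$, so Lemma \ref{quotient} gives
$$\lambda(H_\emptyset(N_i))\ge s_0-1-\tfrac12\dim W_i .$$
(For $N_1$ this is essentially classical descent in the field of a point of order $p$,
cf.\ \cite{Sc}.)

The module $\Map(G_1,\F_p)$ is injective, and it contains the socle
$V^2\oplus W_1^{p-1}\oplus W_2^{p-3}$ of $V^2\oplus N_1^{p-1}\oplus N_2^{p-3}$. So the latter
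module embeds into $\Map(G_1,\F_p)$, and hence into $\cM$. This proves (\ref{levelone}).

Now apply Lemma \ref{test} to $U=\Gal(K_\infty/K_1)=1+pM_2(\Z_p)$ with $a=n-1$. Induce
(\ref{testseq}) from $U$ to $G_\infty$ and take $\omega$-parts. We obtain an exact sequence
$$
0\to\widetilde N'\to\widetilde N\to\cM^{\,b_{k-1}}\to0,\qquad
\widetilde N\subset\Map(G_n,\Z/p^j\Z),
$$
in which $\widetilde N'$ is a successive extension of $b_0+\dots+b_{k-2}$ copies of $\cM$.
The dimension of $\cM$ is $p^3-p$. Complex conjugation is not a scalar, so it fixes half of
$\cM$. Lemma \ref{quotient}, Lemma \ref{class} and (\ref{levelone}) now give the assertion. \qed

\section{Upper bounds for $p=2$}\label{upper}
In this section we prove Theorem \ref{sharp} by means of the quadratic twists
$$E_D:\ y^2=x(x^2+4Dx-4D^2).$$
The curve $E_1$ has discriminant $2^{13}$ and $j$-invariant $10976$. So no $E_D$ has CM, and
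$n_0=0$. Put $F_n:=\Q(E_1[2^n])$. This is a Galois 2-extension of $\Q$ of degree at most
$2^{4n-3}$, unramified at the odd primes, and it contains $\mu_{2^n}$.

\subsection{Genus theory}
\begin{Lem}\label{genus}
The field $F_n$ has odd class number and only one prime above $2$. Let $n\ge2$ and
$K_0\subset F_n$, and let $D\in K_0^\times$ be a non-square in $F_n$. Let $S$ be the set of odd
primes of $F_n$ at which $D$ has odd valuation, and let $\cC_n$ be the cokernel of the reduction
map
\begin{equation}\label{red}
\cO_{F_n}[1/2]^\times/2\to\bigoplus_{w\in S}\F_w^\times/2 ,
\end{equation}
where $\F_w$ is the residue field. Then $\rho_n\le2+\dim\cC_n$ for the curve $E_D$ over $K_0$.
\end{Lem}
\begin{proof}
Let $H$ be the Hilbert 2-class field of $F_n$. An inertia group at 2 lies in no maximal subgroup
of the 2-group $\Gal(H/\Q)$, because no quadratic field is unramified at all finite primes. So 2
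is totally ramified in $H$, and $H=F_n$. This proves the first assertion.

Put $L:=F_n(\sqrt D)$. The non-trivial automorphism of $L/F_n$ acts as $-1$ on the 2-part of
$\Cl(L)$. So Chevalley's formula \cite[Chapter 13, Lemma 4.1]{L} gives
$$
|\Cl(L)[2]|=2^{\tau-1}\big/\bigl[\cO_{F_n}^\times:\cO_{F_n}^\times\cap N_{L/F_n}L^\times\bigr],
$$
where $\tau\le|S|+1$ is the number of ramified primes. A unit which is a norm is a square modulo
each $w\in S$, and $\cO_{F_n}[1/2]^\times/\cO_{F_n}^\times$ is cyclic. Hence the 2-rank of
$\Cl(L)$ is at most $1+\dim\cC_n$. Finally $L=K_n(\sqrt D)$, so the norm map
$\Cl(L)\to\Cl(K_n)$ has cokernel of order at most 2.
\end{proof}

\subsection{Proof of Theorem \ref{sharp} (1)}
Let $D$ be a product of $t\ge5$ distinct primes $\ell\equiv5\bmod8$. Each $\ell$ has order
$2^{n-2}$ modulo $2^n$, so at most $2^{3n-1}$ primes of $F_n$ lie above it. Lemma \ref{genus}
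gives $\rho_n\le2+2^{3n-1}t$. It therefore suffices to show that $s\ge t-2$.

We use descent by the 2-isogeny $\varphi$ from $E_D$ to $E':y^2=x(x^2-2Dx+2D^2)$; this way of
producing large Selmer groups is well known (cf.\ \cite{K}). The $\varphi$-Selmer group is the
subgroup of $\Q^\times/2$ whose local condition at $v$ is the image of $E'(\Q_v)$ under the map
$(x,y)\mapsto x$, $(0,0)\mapsto2D^2$. For $\ell\mid D$ the points $(0,0)$ and
$(D(1+\sqrt{-1}),0)$ map to generators of $\Q_\ell^\times/2$, so there is no condition at
$\ell$. At the other odd primes the condition is to be unramified. Hence the group contains all
positive divisors of $D$ which are congruent to 1 modulo 8, and its dimension is at least $t-1$.
Its map to $\Sel_2(E_D/\Q)$ has kernel of order at most 2. Thus $s\ge t-2$. \qed

\subsection{A module of small dimension}
Fix $m\ge5$ such that $U:=\Gal(F_\infty/F_m)$ equals $1+2^mM_2(\Z_2)$, and put
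$\Omega:=\F_2[[U]]$. Implied constants below depend only on $m$. Let $a:=1+2^m$, also viewed as
a scalar in $U$, and put
$$
z:=a^2,\quad\sigma:=\begin{pmatrix}a&0\\0&1\end{pmatrix},\quad
u:=\begin{pmatrix}1&2^m\\0&1\end{pmatrix},\quad
\bar u:=\begin{pmatrix}1&0\\2^m&1\end{pmatrix},\quad\gamma_j:=\sigma z^{-j}.
$$

\begin{Lem}\label{small}
For $t\ge2$ let $M$ be the right $\Omega$-module with generators $f_0,\dots,f_{t-1}$ and
relations
$$
f_j\gamma_j=f_j\quad(0\le j<t),\qquad\sum_jf_j=\sum_jf_ju^j=\sum_jf_j\bar u^j=0 .
$$
Then $\dim_{\F_2}M=O(t^4(\log t)^3)$.
\end{Lem}
\begin{proof}
We have $f_j\sigma^i=f_jz^{ij}$. Multiplying the last three relations by $\sigma^i$ gives
$$
\sum_jf_jw_i^j=0\qquad(0\le i<t)
$$
for each of the three choices $w_i=z^i$, $w_i=z^iu^{a^{-i}}$ and $w_i=z^i\bar u^{a^i}$. In each
case the $w_i$ commute with one another. Each entry of the inverse of the Vandermonde matrix
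$(w_i^j)$ is a polynomial in the $w_i$ divided by one of the products
$\prod_{i'\ne i}(w_i-w_{i'})$. Put $Q:=\lceil2t(1+\log_2t)\rceil$. Then
$$\sum_{i'\ne i}2^{\ord_2(i-i')}\le Q\qquad\text{for every $i$}.$$
Below we write $v:=\ord_2(i-i')$, $Z:=z-1$ and $X:=u-1$.

For the first choice, $w_i-w_{i'}$ is $Z^{2^v}$ times a unit of $\F_2[[Z]]$. Hence $f_jZ^Q=0$
for all $j$.

For the second choice we may therefore work over $\cB:=\F_2[[X]][Z]/(Z^Q)$. Put
$\cB':=\cB[Z/X^{2^m}]\subset\cB[1/X]$, so that $X^{2^mQ}\cB'\subset\cB$. Since
$\ord_2(a^{-i}-a^{-i'})=m+v$, we have
$$
w_iw_{i'}^{-1}-1\in X^{2^{m+v}}\F_2[[X]]^\times+Z^{2^v}\cB .
$$
As $Z/X^{2^m}$ is nilpotent, $w_i-w_{i'}$ is $X^{2^{m+v}}$ times a unit of $\cB'$. So
$X^{2^mQ}$ times the inverse matrix has entries in $\cB'$, and $X^{2^{m+1}Q}$ times it has
entries in $\cB$. Thus $f_j(u-1)^{2^{m+1}Q}=0$. The third choice gives the same for $\bar u$.

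Let $q$ be the least power of 2 with $q\ge2^{m+1}Q$. We have shown that $f_j$ is fixed by
$\gamma_j$, $a^q$, $u^q$ and $\bar u^q$. The elements $\gamma_j,a,u,\bar u$ generate the uniform
group $U$. So their $q$-th powers generate $U^q$, which has index $q^4$, and $\gamma_j$ has
order $q$ modulo $U^q$. The stabilizer of $f_j$ therefore has index at most $q^3$, and
$\dim M\le tq^3$.
\end{proof}

\subsection{Proof of Theorem \ref{sharp} (2)}
Put $F:=F_m$, and let $\fp$ be its prime above 2. Let $\cF$ be the Galois group of the maximal
pro-2 extension of $F$ unramified outside $\fp$. The field $F$ is totally imaginary, has odd
class number, and has only one prime above 2. Hence $\cF$ is a free pro-2 group of rank
$1+[F:\Q]/2\ge9$ (\cite[Theorem 10.7.13]{NSW}). We can therefore choose a basis of $\cF$
containing lifts $x_1,x_2,x_3,x_4$ of $\sigma,a,u,\bar u$ and three elements $y_1,y_2,y_3$ of
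the kernel of $\cF\to U$.

Let $\cF$ act on $\Omega$ by left multiplication. For $i=1,2,3$ let $\xi_i:\cF\to\Omega$ be the
continuous cocycle which is 1 at $y_i$ and 0 at the other basis elements. For $0\le j<t$ put
$$
\tilde\gamma_j:=y_1\cdot x_3^jy_2x_3^{-j}\cdot x_4^jy_3x_4^{-j}\cdot x_1x_2^{-2j}.
$$
This element lifts $\gamma_j$, and $\xi_1,\xi_2,\xi_3$ take the values $1,u^j,\bar u^j$ at it.
Its image in $\cF^{\rm ab}/2$ is independent of $j$.

\smallskip\noindent\emph{The choice of $D$.}
Let $I$ be the augmentation ideal of $\Omega$, and choose $k$ with $MI^k=0$, where $M$ is as in
Lemma \ref{small}. We choose successively distinct odd primes $\fl_0,\dots,\fl_{t-1}$ of $F$,
Frobenius elements $\phi_j\in\cF$ at $\fl_j$, and generators $\pi_j$ of
$\fl_j^{h_F}\cO_F[1/2]$, with the following properties.
\begin{enumerate}
\item[(a)] The elements $\phi_j$ and $\tilde\gamma_j$ have the same images in $\cF^{\rm ab}/2$
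and in $\Omega/I^{k+1}$, and $\xi_i(\phi_j)\equiv\xi_i(\tilde\gamma_j)\bmod I^{k+1}$ for
$i=1,2,3$.
\item[(b)] The elements $\pi_0,\dots,\pi_{j-1}$ are squares modulo $\fl_j$.
\item[(c)] The quotient $\pi_j/\pi_0$ is a square in $F_\fp$.
\end{enumerate}
Condition (a) is open, and every non-trivial subextension of
$F(\sqrt{\pi_0},\dots,\sqrt{\pi_{j-1}})/F$ ramifies at an odd prime. So Chebotarev's theorem
provides $\fl_j$ with (a) and (b). Class field theory identifies $\cF^{\rm ab}/2$ with
$F_\fp^\times/F_\fp^{\times2}\cO_F[1/2]^\times$, and $\phi_j$ corresponds to $\pi_j$. Thus, by
(a), we obtain (c) after multiplying $\pi_j$ by a unit of $\cO_F[1/2]$. We put
$D:=\pi_0\cdots\pi_{t-1}$ and $E:=E_D$ over $K_0=F$.

\smallskip\noindent\emph{The Selmer rank.}
Since $\sqrt{-1}\in F$, the Hilbert symbols satisfy
$(\pi_i,\pi_j)_\fp=(\pi_0,\pi_0)_\fp=(\pi_0,-1)_\fp=1$. By (b) and the product formula, $\pi_i$
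is a square modulo $\fl_j$ for all $i\ne j$.

The points of $E_1[4]$ are defined over $F$, so the Galois group acts on $E[4]$ through the
quadratic character of $D$. Hence $H^1(F,E[2])=(F^\times/2)\otimes E[2]$, and the Kummer class
of $P\in E[2]$ is $D\otimes P$. For $j\ne0$ consider the class $\pi_0\pi_j\otimes P$. It equals
$D\otimes P$ at $\fl_0$ and $\fl_j$, and it vanishes at $\fp$ and at the other $\fl_i$. At all
remaining primes it is unramified and $E$ has good reduction. So it lies in $\Sel_2(E/F)$, and
$$s\ge2(t-1)\ge t .$$

\smallskip\noindent\emph{The class groups.}
Let $\gamma_j'\in U$ be the image of $\phi_j$. Let $M'$ be the right $\Omega$-module with
generators $f_j$ and relations $f_j\gamma_j'=f_j$ and $\sum_jf_j\xi_i(\phi_j)=0$ for $i=1,2,3$.
By (a) we have $M'/M'I^{k+1}\simeq M$. Thus $M'I^k=M'I^{k+1}$, and Nakayama's lemma gives
$M'\simeq M$.

Let $n\ge m$ and $\Omega_n:=\F_2[\Gal(F_n/F)]$. Since $F_n$ has odd class number, Kummer theory
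and Shapiro's lemma identify (\ref{red}) with the map of right $\Omega_n$-modules
$$
H^1(\cF,\Omega_n)\to\bigoplus_jH^1(\F_{\fl_j},\Omega_n)
=\bigoplus_j\Omega_n/(\gamma_j'-1)\Omega_n,\qquad\xi\mapsto(\xi(\phi_j))_j .
$$
Evaluating it at $\xi_1,\xi_2,\xi_3$ shows that $\cC_n$ is a quotient of $M'$. Moreover
$\gamma_j'\notin U^2$, so $\gamma_j'$ has order $2^{n-m}$ in $\Gal(F_n/F)$, and the target has
dimension $8^{n-m}t$. Lemmas \ref{genus} and \ref{small} now give
$$
\rho_n=O\bigl(t\min\{t\log t,2^n\}^3\bigr)=O\bigl(s\min\{s\log s,2^n\}^3\bigr).
$$

Finally let $n\le2s$. If $n\le2\log_2s$, we bound $\Theta_n$ from below by its first term.
Otherwise all its terms with $i<n/2$ are equal to $s^3$. In both cases
$\Theta_n\ge n\min\{s,2^n\}^3/(2\log_2s)$. Hence $e_n\le n\rho_n=O(s\,\Theta_n(\log s)^4)$.
\qed

\section{Examples}\label{examples}
We apply Theorem \ref{explicit} (2), for $p=3$ and $p=5$, to two curves whose discriminant is a
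prime up to sign. All their Tamagawa numbers are 1, so $s_0\ge r$.

Both curves reduce to $y^2+y=x^3-x$ modulo 2 and modulo 3. The characteristic polynomials of
Frobenius at these primes are $X^2+2X+2$ and $X^2+3X+3$, which are irreducible modulo 3 and
modulo 5 respectively. So $E[p]$ is irreducible. The inertia group at the bad prime contains a
transvection which is non-trivial modulo $p$, and some conjugate of it fixes a different line
modulo $p$. Together they generate $\SL_2(\Z_p)$ topologically. Hence $G_\infty=\GL_2(\Z_p)$.

\subsection{$r=3$}
The curve $y^2+y=x^3-7x+6$ has discriminant 5077 and rank 3 (\cite{BGZ}), so $2n(r-1)=4n$.
Here $R\ge6$ for both $p=3$ and $p=5$. For $p=3$ the choice $(n,j,k)=(2,1,2)$ gives
$\rho_2\ge4\cdot6-12=12$. Thus
$$
3^6\mid h_{\Q(E[3])},\qquad5^6\mid h_{\Q(E[5])},\qquad3^{12}\mid h_{\Q(E[9])} .
$$

\subsection{$r\ge11$}
Elkies and Watkins \cite{EW} found 11 independent points on the curve
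$$y^2+y=x^3-16359067x+26274178986,$$
whose discriminant is minus the prime $18031737725935636520843$. With these points the formula
$2n(r-1)$ gives the exponent $20n$.

For $p=5$ we have $R\ge70$. For $p=3$ we have $R\ge38$, and the choices $(n,j,k)=(3,1,9)$ and
$(16,13,13)$ give
$$
\rho_3\ge38\binom{11}3-12\binom{11}4=2310,\qquad
e_{16}\ge38\binom{16}4-12\binom{16}5=16744 .
$$
Therefore
$$
5^{70}\mid h_{\Q(E[5])},\qquad3^{2310}\mid h_{\Q(E[27])},\qquad
3^{16744}\mid h_{\Q(E[3^{16}])},
$$
in place of the exponents 20, 60 and 320.

\end{document}
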